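\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\D{{\cal D}}
\def\p{\partial}
\def\l{\lambda}
\def\b{\beta}
\def\Im{{\rm Im}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Universality of the Darboux--Egoroff metrics\\ associated to Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Kokotov and Korotkin proved that every solution of their rank 1 systems on a Hurwitz space defines a Darboux--Egoroff metric. We prove a converse and find its exact range. If all but $L$ branch points are kept fixed, the limits of their metrics are precisely the metrics obtained by Zakharov's dressing with a kernel of norm at most $1$ in an explicit Hardy-type space. Every holomorphic Darboux--Egoroff metric in dimension $L$ is locally such a limit, and its $k$-jet is reproduced exactly by hyperelliptic coverings of genus $O(L^2k^2)$. The approximation extends to the associated systems of hydrodynamic type and to real metrics of finite smoothness.

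\section{Introduction}

Flat diagonal metrics with a potential underlie the theory of semisimple Frobenius manifolds \cite{Dub} and a large class of integrable systems of hydrodynamic type \cite{Tsarev}. The best understood examples come from Hurwitz spaces. Here we determine how much of the general theory these examples cover.

The rotation coefficients $\b_{mn}$ of a metric
\begin{equation}
ds^2=\sum_m H_m^2\,d\l_m^2,\qquad H_m\neq0,
\label{metric}
\end{equation}
are defined by
\begin{equation}
\p_nH_m=\b_{mn}H_n,\qquad m\neq n,\qquad \p_n=\p/\p\l_n .
\label{lin}
\end{equation}
We call (\ref{metric}) a {\it Darboux metric} if
\begin{equation}
\b_{mn}=\b_{nm},\qquad \p_l\b_{mn}=\b_{ml}\b_{ln}\quad (l,m,n\ \text{distinct}).
\label{darboux}
\end{equation}
It is flat, and is then called a {\it Darboux--Egoroff metric}, if also $\sum_l\p_l\b_{mn}=0$.

Let $H_{g,N}$ be the space of connected $N$-sheeted coverings $\l:X\to\C P^1$ of genus $g$ with $M=2g+2N-2$ simple ramification points $P_m$ and distinct finite branch points $\l_m$. Each covering is equipped with a canonical basis of cycles. Its Bergman kernel $B(P,Q)$ is the symmetric bidifferential with a double pole of biresidue $1$ on the diagonal and zero $a$-periods. At $P_m$ it is evaluated in a chosen branch of $\sqrt{\l-\l_m}$. With $\l(P),\l(Q)$ fixed, it obeys the Rauch formula \cite{Fay,KK}
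\begin{equation}
\p_lB(P,Q)=\tfrac12B(P,P_l)B(Q,P_l).
\label{rauch}
\end{equation}
Put $\b_{mn}=\frac12B(P_m,P_n)$ and $v_m=\int_{Q_0}^{P_0}B(\cdot,P_m)$, where $P_0,Q_0$ have fixed projections. The rank 1 system of Kokotov and Korotkin is
\begin{equation}
\p_m\p_nf=\b_{mn}\Big(\frac{v_n}{v_m}\,\p_mf+\frac{v_m}{v_n}\,\p_nf\Big),\qquad m\neq n .
\label{KKsys}
\end{equation}
Their theorem \cite[Sect.~4.1]{KK} states that for every solution $f$ the metric with $H_m=\p_mf/v_m$ is a Darboux--Egoroff metric with these rotation coefficients. We call it a {\it Hurwitz metric}. The $v_m$ satisfy (\ref{lin}), so every solution $H$ of (\ref{lin}) on $H_{g,N}$ arises in this way, from $f=\int\sum v_mH_md\l_m$.

Is there a converse? In a given dimension the construction yields only countably many systems of rotation coefficients, whereas Darboux--Egoroff metrics depend on arbitrary functions. One must therefore let the genus grow and keep some branch points fixed. This is a natural operation, since fixing Riemann invariants is an invariant reduction of a diagonal system of hydrodynamic type.

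Fix $L\geq2$ bounded Jordan domains $D_1,\dots,D_L\subset\C$ with analytic boundaries and disjoint closures, and a point $\l^0\in\D=D_1\times\dots\times D_L$. A {\it slice over $\D$} is a family in some $H_{g,N}$ in which $\l_m$ ranges over $D_m$ for $m\le L$. The other, {\it frozen}, branch points stay at fixed positions outside $\bigcup\overline{D}_m$. The restriction of a Hurwitz metric to a slice is a Darboux metric.

To describe the limits of these restrictions we use the dressing method \cite{Zakh}. A {\it kernel} is a matrix of holomorphic functions $F_{mn}(s,t)=F_{nm}(t,s)$, defined near $(\l_m^0,\l_n^0)$. It determines $\b^F$ near $\l^0$ by
\begin{equation}
\Gamma_{mn}(s,t)=F_{mn}(s,t)+\sum_{l=1}^L\int_{\l_l^0}^{\l_l}F_{ml}(s,y)\Gamma_{ln}(y,t)\,dy,\qquad
\b^F_{mn}=\Gamma_{mn}(\l_m,\l_n).
\label{dress}
\end{equation}
Let $\zeta_m$ map $D_m$ conformally onto the unit disc, with $\zeta_m(\l_m^0)=0$. Put $c_j=4^{-j}\binom{2j}{j}$ and $\kappa_j=c_j\sqrt{j+1/2}$, and expand
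\begin{equation}
F_{mn}(s,t)=\sqrt{\zeta_m'(s)\zeta_n'(t)}\sum_{i,j\geq0}G^{mn}_{ij}\,\kappa_i\kappa_j\,\zeta_m(s)^i\zeta_n(t)^j .
\label{norm}
\end{equation}
We write $\|F\|$ for the operator norm on $\ell^2$ of the symmetric matrix $G$, whose rows are labelled by $(m,i)$. Its truncation to $i,j\le k$ is denoted by $G_{[k]}$ and has size $d=L(k+1)$.

Our main result, Theorem \ref{closure}, is the following equivalence. {\it A holomorphic metric (\ref{metric}) on $\D$ is a locally uniform limit of restricted Hurwitz metrics if and only if its rotation coefficients are $\b^F$ with $\|F\|\leq1$. Coverings of any one degree $N\geq2$ suffice.}

Second, this condition always holds on a small polydisc. Hence {\it every holomorphic Darboux--Egoroff metric, and even every Darboux metric, is locally a limit of restricted Hurwitz metrics}. For large $k$ its $k$-jet is attained exactly in every genus $g\geq d(d+3)$ (Theorem \ref{converse}). For Darboux metrics this order of growth is optimal. An example shows that neither the word ``locally'' nor the word ``limit'' can be removed.

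Third, we extend the approximation to systems of hydrodynamic type and their hodograph solutions, and to real metrics that are not analytic (Theorem \ref{real}).

Converse statements are known for other classes of curves and kernels. Dubrovin's superpotential \cite[App.~I]{Dub} represents a generic semisimple Frobenius manifold by a function which in general does not define a compact covering. Compact curves are obtained under additional hypotheses in \cite{DNOPS}. In \cite{DOSS} the curve is a union of discs with a bidifferential built from the given data. Xiong and Zhou \cite{XZ} construct, for conformal Frobenius manifolds, a global bidifferential matching such local kernels. In our results the curve is compact, the kernel is its own $a$-normalized one, and no homogeneity is assumed. Shramchenko \cite{Shr} enlarged the family of \cite{KK} by $g(g+1)/2$ parameters. We use her kernels, with real parameters, as an intermediate step.

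The necessity of $\|F\|\le1$ is a version of Grunsky's inequality \cite{Grunsky,BS}, for which higher genus forms are given in \cite{Shirazi,SS}. We include a short proof. The main new point is that, once the genus and the basis of cycles are free, this inequality is the {\it only} restriction (Theorem \ref{body}). The idea behind Lemma \ref{ice} is that of the ``crushed ice'' problem \cite{RT}.

Section 2 relates the Bergman kernel to the dressing method. Section 3 determines the matrices $G_{[k]}$ that come from coverings. Section 4 contains the results on metrics, and Section 5 lists what remains open.

\section{Rotation coefficients and the dressing method}

Put $u_m=\zeta_m(\l_m)$ for $m\le L$. Equations (\ref{lin}), (\ref{darboux}) and (\ref{dress}) keep their form in these coordinates if $H_m\sqrt{d\l_m}$, $\b_{mn}\sqrt{d\l_md\l_n}$ and $F_{mn}\sqrt{ds\,dt}$ are kept invariant. So do (\ref{rauch}) and the formula $\b_{mn}=\frac12B(P_m,P_n)$, with the local parameter $\sqrt{\zeta_m-u_m}$ at $P_m$. In this section we use the coordinates $u_m$. Thus $\D$ is the unit polydisc, the base point is $0$, and $F_{mn}=\sum G^{mn}_{ij}\kappa_i\kappa_js^it^j$.

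The numbers $\kappa_j^2$ decrease from $1/2$ to $1/\pi$. By Parseval's identity, the Hilbert--Schmidt norm of a block of $G$ therefore satisfies
\begin{equation}
\|G^{mn}\|_{HS}\le\frac12\Big(\oint_{\p D_m}\oint_{\p D_n}|F_{mn}|^2\,|ds|\,|dt|\Big)^{1/2}.
\label{HS}
\end{equation}
The right side does not depend on the choice of coordinates.

\subsection{Solutions of the Darboux system}

The first lemma collects standard facts about dressing \cite{Zakh}.

\begin{lemma}\label{ldress}
The solution $\Gamma$ of (\ref{dress}) is the only holomorphic germ satisfying
\begin{equation}
\p_l\Gamma_{mn}(s,t)=\Gamma_{ml}(s,u_l)\Gamma_{ln}(u_l,t),\qquad \Gamma|_{u=0}=F.
\label{ric}
\end{equation}
The functions $\b^F$ satisfy (\ref{darboux}), and their $k$-jet at $0$ is a polynomial function of $G_{[k]}$. For any functions $\chi_m$ of one variable, (\ref{lin}) is solved by
\begin{equation}
H_m=\chi_m(u_m)+\sum_l\int_0^{u_l}\Gamma_{ml}(u_m,s)\chi_l(s)\,ds.
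\label{Hdress}
\end{equation}
\end{lemma}
{\it Proof.} For small $u$ the Neumann series gives the unique solution of (\ref{dress}). It also shows the symmetry of $\Gamma$ and the statement about jets. The derivative $\p_l\Gamma$ solves (\ref{dress}) with free term $F_{ml}(s,u_l)\Gamma_{ln}(u_l,t)$, and this gives (\ref{ric}). Conversely, (\ref{ric}) determines the Taylor coefficients of $\Gamma$ in $u$ recursively. Setting $s=u_m$, $t=u_n$ in (\ref{ric}) gives (\ref{darboux}). Differentiating (\ref{Hdress}) and using (\ref{ric}) gives (\ref{lin}). $\Box$

\begin{lemma}\label{inverse}
Let $\b$ be a holomorphic solution of (\ref{darboux}) in the unit polydisc. Suppose that the matrix with entries $\sup|\b_{mn}|$ and zero diagonal has norm at most $1/4$. Then $\b=\b^F$ near $0$ for a kernel with $F_{mm}=0$ and $\|F\|\le2\pi/7<1$.
\end{lemma}
{\it Proof.} Let all $F_{mm}$ vanish. On the coordinate plane of $(u_m,u_n)=(s,t)$ we have $\b^F_{mn}=F_{mn}+{\cal N}(F_{mn})$, where
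\begin{equation}
{\cal N}(\Phi)(s,t)=\sum_{p\ge1}\int\Phi(s,t_1)\Phi(s_1,t_1)\Phi(s_1,t_2)\cdots\Phi(s_p,t_p)\Phi(s_p,t)\prod_i ds_i\,dt_i
\label{N}
\end{equation}
and $s_i\in[0,s]$, $t_i\in[0,t]$. Consider the ball $\sup|\Phi|\le1/3$ of holomorphic functions on the bidisc. On it $\sup|{\cal N}(\Phi)|\le\frac18\sup|\Phi|$, and ${\cal N}$ has Lipschitz constant at most $\sum_{p\ge1}(2p+1)9^{-p}=13/32$.

Hence, for $m<n$, the equation $F_{mn}=\b_{mn}-{\cal N}(F_{mn})$ on this plane has a solution with $\sup|F_{mn}|\le\frac87\sup|\b_{mn}|$. By (\ref{HS}), $\|G^{mn}\|\le\frac{8\pi}7\sup|\b_{mn}|$, so $\|F\|\le2\pi/7$.

Equations (\ref{darboux}) express every Taylor coefficient of $\b_{mn}$ that involves a third variable through coefficients of lower order. A solution is therefore determined by the restrictions of the $\b_{mn}$ to their coordinate planes, and $\b=\b^F$. $\Box$

\medskip
The next statement is classical (see \cite{Tsarev}).

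\begin{lemma}\label{goursat}
Let $\b$ be a holomorphic solution of (\ref{darboux}) in a polydisc of any dimension, centred at $0$. Then (\ref{lin}) has a unique holomorphic solution there with prescribed holomorphic values $\chi_m$ of $H_m$ on the $m$th axis. It depends continuously on $\b$ with respect to locally uniform convergence. Its $k$-jet at $0$ is determined by those of $\b$ and $\chi$.
\end{lemma}
{\it Proof.} Let $u^{m,t}$ be $u$ with all coordinates except $u_m$ multiplied by $t$. Any solution satisfies
\[
H_m(u)=\chi_m(u_m)+\sum_{n\ne m}u_n\int_0^1(\b_{mn}H_n)(u^{m,t})\,dt .
\]
Take a smaller closed polydisc, and let $|\b_{mn}|\le b$ on it. In the norm $\max_m\sup|H_m|e^{-2b\sum|u_j|}$ the integral operator has norm at most $1/2$. So the integral equation has a unique solution, with the stated dependence on the data.

Near $0$, Lemma \ref{inverse} applies after rescaling. Then (\ref{Hdress}) gives a solution of (\ref{lin}), which has the required values on the axes because $F_{mm}=0$. By uniqueness and analytic continuation, the solution of the integral equation satisfies (\ref{lin}) everywhere. $\Box$

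\subsection{The dressing kernel of a slice}

Let $X$ be the covering of a slice at $u=0$. The component $\Delta_m$ of $\l^{-1}(D_m)$ containing $P_m$ is the disc $|\xi_m|<1$, where $\xi_m=\sqrt{\zeta_m}$. Put $\eta_{mp}=d(\xi_m^p)/\sqrt p$. On $\Delta_m\times\Delta_n$ expand
\begin{equation}
B(P,Q)=\delta_{mn}\frac{d\xi_m(P)\,d\xi_m(Q)}{(\xi_m(P)-\xi_m(Q))^2}+\sum_{p,q\ge1}\widehat G^{mn}_{pq}\,\eta_{mp}(P)\eta_{nq}(Q).
\label{grunsky}
\end{equation}
We call $G^{mn}_{ij}=\widehat G^{mn}_{2i+1,2j+1}$ the {\it Grunsky matrix} of the slice.

\begin{proposition}\label{kernel}
The rotation coefficients of a slice are $\b^F$, where $F$ is given by (\ref{norm}) with $G$ equal to the Grunsky matrix.
\end{proposition}
{\it Proof.} For $|u_m|<1/2$ the annuli $1/2<|\xi_m|^2<1$ of the covering do not depend on $u$. For $|s|,|t|<1/2$ set
\[
\Gamma_{mn}(s,t)=\frac1{2(2\pi i)^2}\oint\oint\frac{B(P,Q)}{\sqrt{\xi_m(P)^2-s}\,\sqrt{\xi_n(Q)^2-t}},
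\]
where the integrals run over circles in these annuli and $\sqrt{\xi^2-s}=\xi\sqrt{1-s/\xi^2}$. For $m=n$ the two circles have different radii. Their order is immaterial, since interchanging them adds a multiple of $\oint(\xi^2-s)^{-1/2}d(\xi^2-t)^{-1/2}=0$.

At $u=0$ the singular term of (\ref{grunsky}) contributes nothing, as one sees by sending the outer circle to infinity. Moreover, $\frac1{2\pi i}\oint\xi^{p-1}(\xi^2-s)^{-1/2}d\xi$ equals $c_js^j$ for $p=2j+1$ and vanishes for even $p$. Hence $\Gamma|_{u=0}=F$.

The function $\sqrt{\xi_l^2-u_l}$ is the local parameter at $P_l$. Cauchy's formula therefore gives
\[
\Gamma_{ml}(s,u_l)=\frac1{4\pi i}\oint\frac{B(P,P_l)}{\sqrt{\xi_m(P)^2-s}},\qquad
\Gamma_{mn}(u_m,u_n)=\tfrac12B(P_m,P_n)\quad(m\ne n).
\]
By the first identity, (\ref{rauch}) turns into (\ref{ric}). Lemma \ref{ldress} and the second identity finish the proof. $\Box$

\section{Grunsky matrices of branched coverings}

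\subsection{Bergman kernels and conjugations}

We temporarily allow the span of the $a$-cycles to be any Lagrangian subspace $A\subset H_1(X,\R)$. By the Riemann bilinear relations, a holomorphic differential with zero periods over $A$ vanishes. So there is a unique kernel $B_A$ with zero periods over $A$. Explicitly, let $A$ be spanned by the cycles ${\sf S}a+{\sf T}b$, with real $g\times g$ matrices ${\sf S},{\sf T}$. Let $w$ be the column of $a$-normalized differentials and $\mathbb B$ the period matrix. Then (cf.\ \cite{Shr})
\[
B_A(P,Q)=B(P,Q)-2\pi i\,w(P)^T({\sf S}+{\sf T}\mathbb B)^{-1}{\sf T}\,w(Q).
\]
This kernel is real-analytic in $A$ and holomorphic in the branch points.

Rational Lagrangian subspaces are dense among the real ones, and each of them is spanned by the $a$-cycles of a canonical basis. For rational $A$, therefore, $B_A$ is an ordinary Bergman kernel. By continuity (\ref{rauch}) holds for all $A$. We write $G(A)$ for the Grunsky matrix of $B_A$.

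Let ${\cal H}$ be the Hilbert space of $L^2$ forms of type $(1,0)$ on $X$, with $(\alpha,\gamma)=\frac i{2\pi}\int\alpha\wedge\bar\gamma$. Let $\Omega\subset{\cal H}$ be the space of holomorphic differentials. By Weyl's lemma, $\Omega^\perp$ is the closure of the set of forms $\p v$, where $v$ is a smooth function on $X$. A {\it conjugation} is an antilinear isometric involution.

\begin{lemma}\label{conj}
For each $\alpha\in{\cal H}$ there is a unique $J_A\alpha\in{\cal H}$ such that $J_A\alpha-\bar\alpha$ is closed and has zero periods over $A$. The map $J_A$ is a conjugation. It preserves $\Omega$ and $\Omega^\perp$, and on $\Omega^\perp$ it does not depend on $A$. Every conjugation of $\Omega$ is the restriction of some $J_A$.
\end{lemma}
{\it Proof.} Uniqueness holds because a closed form in ${\cal H}$ is holomorphic. On $\Omega^\perp$ put $J_A\p v=-\p\bar v$. This is a conjugation by Stokes' theorem, and $J_A\p v-\overline{\p v}=-d\bar v$ is exact.

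On $\Omega$ we use the identity
\begin{equation}
\int\Im\omega\wedge\Im\omega'=\pi\,\Im(\omega,\omega').
\label{iso}
\end{equation}
Take the basis of $\Omega$ dual to a basis of $A$, and let $J_A$ be the antilinear map fixing it. Then $J_A\omega-\bar\omega$ has zero periods over $A$. The imaginary parts of the basis differentials lie in the annihilator of $A$, which is Lagrangian. By (\ref{iso}) the basis has a real Gram matrix, so $J_A$ is isometric.

Conversely, let $J$ be a conjugation of $\Omega$. Its fixed space has real dimension $g$, and the scalar product is real on it. By (\ref{iso}) the classes $\Im\omega$ with $J\omega=\omega$ form a Lagrangian subspace of $H^1(X,\R)$. If $A$ is its annihilator, then $J_A\omega=\omega$ for these $\omega$. Hence $J_A=J$ on $\Omega$. $\Box$

\medskip
Extended by zero, the forms $\eta_{mp}$ are orthonormal in ${\cal H}$. For $a=(m,j)$ with $0\le j\le k$ write $\eta_a=\eta_{m,2j+1}$, and let $V$ be the $d$-dimensional span of these forms. Decompose
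\[
\eta_a=\omega_a+\psi_a,\qquad \omega_a\in\Omega,\quad\psi_a\in\Omega^\perp .
\]
Let $\phi_a(P)$ be the coefficient of $\eta_a(Q)$ in the Taylor expansion of $B_A(P,Q)$ at $Q=P_m$. It is a meromorphic differential with zero periods over $A$. Its only pole is at $P_m$, with principal part $-d(\xi_m^{-p})/\sqrt p$, where $p=2j+1$.

\begin{proposition}\label{necessary}
We have $G_{ab}(A)=(J_A\eta_b,\eta_a)$, and $J_A\eta_b=\phi_b$ outside $\bigcup\overline\Delta_m$. Consequently $\|G_{[k]}(A)\|<1$ for every $k$.
\end{proposition}
{\it Proof.} Let $b=(n,j)$ and $q=2j+1$. Add to $\phi_b$ the form equal to $d(\xi_n^{-q}-\bar\xi_n^{\,q})/\sqrt q$ in $\Delta_n$ and to zero elsewhere. The pole cancels. The function $\xi_n^{-q}-\bar\xi_n^{\,q}$ vanishes on $\p\Delta_n$, so the sum is closed and has the same periods as $\phi_b$. Its $(0,1)$-part is $-\bar\eta_b$, and therefore its $(1,0)$-part is $J_A\eta_b$. This part equals $\phi_b$ outside the discs, and by (\ref{grunsky}) it equals $\sum_p\widehat G^{mn}_{pq}\eta_{mp}$ in $\Delta_m$. This proves the first two claims.

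Since $J_A$ is isometric, $\|G_{[k]}\|\le1$. Equality would give a nonzero $\alpha\in V$ with $J_A\alpha\in V$. A nontrivial combination of the $\phi_b$ would then vanish outside the discs, and hence identically. This is impossible, because their principal parts are independent. $\Box$

\begin{corollary}\label{bound}
On every slice over $\D$, in the original coordinates,
\begin{equation}
|\b_{mn}(\l)|\le\frac1{2\sqrt{R_mR_n}},
\label{pointwise}
\end{equation}
where $R_m$ is the conformal radius of $D_m$ at $\l_m$.
\end{corollary}
{\it Proof.} Take $\l$ as the base point. Then $\b_{mn}=\frac12G^{mn}_{00}\sqrt{\zeta_m'\zeta_n'}$ and $|\zeta_m'|=1/R_m$. $\Box$

\medskip
The bound does not involve the genus, the degree or the basis of cycles. Theorem \ref{body} below, with $k=0$, shows that it is sharp.

\medskip
{\bf The Euler--Darboux equation.} For $g=0$ and $N=L=2$ one has $|\b_{12}|=1/(2|\l_1-\l_2|)$. In this case (\ref{pointwise}) is Lavrentiev's inequality $R_1R_2\le|\l_1-\l_2|^2$ for two disjoint domains.

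\subsection{Coverings with many frozen points}

We now construct coverings on which $V$ is almost contained in $\Omega$. Let $K$ be so large that the maps $\zeta_m^{-1}$ extend univalently to $|\zeta|\le e^{2\pi/K}$ and have disjoint images $D_m'$. Let $2g+2\ge L(K+1)$. Take a hyperelliptic curve of genus $g$ with the following branch points:
\begin{itemize}
\item the points $\l_m^0$;
\item in each $D_m'$, the $K$ points where $\zeta_m^K=e^\pi$;
\item any further distinct points outside $\bigcup D_m'$.
\end{itemize}
If $N>2$, glue $N-2$ spheres to this curve crosswise along disjoint slits that avoid the $D_m'$ and the branch points. The result is a covering $X$ of genus $g$ and degree $N$, which defines a slice over $\D$.

\begin{lemma}\label{ice}
There is an absolute constant $C_0$ such that, on this covering, the component $\psi\in\Omega^\perp$ of any $\alpha\in V$ satisfies
\[
\|\psi\|^2\le\epsilon\|\alpha\|^2,\qquad \epsilon=C_0(2k+1)/K.
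\]
\end{lemma}
{\it Proof.} By duality it suffices to show that $\sum_a|(\p v,\eta_a)|^2\le\epsilon\|\p v\|^2$ for smooth $v$. Stokes' theorem gives $(\p v,\eta_{mp})=\sqrt p\,\hat v_{mp}$, where $\hat v_{mp}$ is the $p$th Fourier coefficient of $v$ on the circle $\xi_m=e^{i\vartheta}$. Only odd $p$ occur. We may therefore replace $v$, over $D_m'$, by its odd part $v^-$ with respect to the hyperelliptic involution. This does not increase the Dirichlet integral.

In the coordinate $y=\log\zeta_m$ the collar $D_m'\setminus D_m$ consists of $K$ squares of side $2\pi/K$, each centred at a branch point $y_l$. In the coordinate $z=\sqrt{K(y-y_l)}$, the part of the hyperelliptic curve over such a square is one fixed bounded Lipschitz domain $S$. The involution acts on $S$ by $z\mapsto-z$, so $v^-$ has mean zero on $S$. The Poincar\'e and trace inequalities give
\[
\int_{\p S}|v^-|^2|dz|\le{\rm const}\int_S|\nabla v^-|^2 .
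\]
On the part of $\p S$ lying on $\p\Delta_m$ we have $d\vartheta=|z||dz|/K$, and these parts cover $\p\Delta_m$. Summing over the squares and over $m$, and using Bessel's inequality, we obtain
\[
\sum_m\sum_{p\ {\rm odd}}|\hat v_{mp}|^2\le\frac{\rm const}K\int_X|\nabla v|^2=\frac{4\pi\,{\rm const}}K\,\|\p v\|^2 .
\]
It remains to use $p\le2k+1$. $\Box$

\subsection{Realization of a given matrix}

\begin{theorem}\label{body}
A symmetric $d\times d$ matrix $Z$ is the truncated Grunsky matrix $G_{[k]}$ of a slice over $\D$ if and only if $\|Z\|<1$.

More precisely, for each $\varrho<1$ there is $C=C(\D,\l^0,\varrho)$ with the following property. If $\|Z\|\le\varrho$, such a slice exists in $H_{g,N}$ for every $N\ge2$ and every $g\ge\max\{Cd,\,d(d+3)\}$.
\end{theorem}
{\it Proof.} Necessity is Proposition \ref{necessary}. For sufficiency, take the covering of Lemma \ref{ice} with $2\epsilon<1-\varrho$. One can choose $K\le{\rm const}\,(k+1)$, so this covering exists for $g\ge Cd$. Put $\nu=d(d+1)/2$, so that $g\ge2(d+\nu)$. We shall first realize $Z$ with a real subspace $A$, and then make $A$ rational by moving $\nu$ frozen points.

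{\it Step 1: a basis of $\Omega$.} By Lemma \ref{ice} the $\omega_a$ span a space $W$ of dimension $d$. There are at least $2g+2-L$ frozen ramification points, while a holomorphic differential has $2g-2$ zeros. So the differentials vanishing at all of them form a space of dimension at most $L$. Evaluation at these points therefore has rank at least $g-d-L\ge\nu$ on $\Omega\ominus W$.

Select $\nu$ frozen points $P_l$ at which the evaluations are independent on $\Omega\ominus W$. Choose an orthonormal basis $e_1,\dots,e_g$ of $\Omega$ such that $e_1,\dots,e_d$ span $W$ and $e_\mu$ vanishes at the selected points for $\mu>d+\nu$. Then the $\nu\times\nu$ matrix $E_{l\mu}=e_{d+\mu}(P_l)$ is invertible. Write $\omega_a=\sum_{\mu\le d}\Lambda_{\mu a}e_\mu$. Lemma \ref{ice} gives $\Lambda^*\Lambda\ge1-\epsilon$.

{\it Step 2: a real Lagrangian subspace.} Conjugations of $\Omega$ correspond to symmetric unitary matrices $U$ by $Je_\mu=\sum_{\mu'}U_{\mu'\mu}e_{\mu'}$. By Lemma \ref{conj} each of them comes from some $A$. Let $U_{11}$ be the upper left $d\times d$ block of $U$. By Proposition \ref{necessary},
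\begin{equation}
G_{[k]}(A)=G^0+\Lambda^*U_{11}\overline\Lambda,\qquad G^0_{ab}=(J_A\psi_b,\psi_a).
\label{affine}
\end{equation}
The matrix $G^0$ is symmetric and independent of $A$, and $\|G^0\|\le\epsilon$. Thus $G_{[k]}(A)=Z$ if $U_{11}$ equals
\[
Z_1=(\Lambda^*)^{-1}(Z-G^0)\overline\Lambda{}^{-1}.
\]
This matrix is symmetric, and $\|Z_1\|\le(\varrho+\epsilon)/(1-\epsilon)<1$. For every small $\nu\times d$ matrix $Y$, the matrix
\[
Z_2=\begin{pmatrix}Z_1&Y^T\\ Y&0\end{pmatrix}
\]
is therefore a symmetric contraction. Write its Takagi factorization $Z_2=O\Sigma O^T$, with $O$ unitary and $\Sigma$ diagonal, $0\le\Sigma\le1$. Then
\begin{equation}
U=\begin{pmatrix}O&0\\0&1\end{pmatrix}
\begin{pmatrix}\Sigma&\sqrt{1-\Sigma^2}\\ \sqrt{1-\Sigma^2}&-\Sigma\end{pmatrix}
\begin{pmatrix}O^T&0\\0&1\end{pmatrix}\oplus 1_{g-2(d+\nu)}
\label{dilation}
\end{equation}
is symmetric and unitary, with upper left corner $Z_2$. It gives a real Lagrangian subspace $A_Y$ with $G_{[k]}(A_Y)=Z$.

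{\it Step 3: the choice of $Y$.} Let $z=(z_l)\in\C^\nu$ be the projections of the selected points. By (\ref{rauch}),
\[
\frac{\p G_{ab}}{\p z_l}=\tfrac12\phi_a(P_l)\phi_b(P_l).
\]
By Proposition \ref{necessary}, $\phi_a=J_A\omega_a+J_A\psi_a$ near $P_l$, and the second term does not depend on $A$. For $A=A_Y$ the $\nu\times d$ matrix $(\phi_a(P_l))$ thus equals $EY\overline\Lambda$ plus a matrix independent of $Y$. As $Y$ varies near $0$, it fills an open set.

The matrices $xx^T$ with $x\in\C^d$ span the $\nu$-dimensional space of symmetric matrices. Hence the determinant of $\p G_{[k]}/\p z$ is a nonzero polynomial in $Y$. Fix a small $Y$ at which it does not vanish.

{\it Step 4: a rational subspace.} By the implicit function theorem, for every $A$ close to $A_Y$ the equation $G_{[k]}(z,A)=Z$ has a solution $z$ close to the original one. The frozen points remain distinct and outside $\bigcup\overline D_m$. Take $A$ rational, and choose a canonical basis whose $a$-cycles span it. $\Box$

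\section{Darboux--Egoroff metrics and systems of hydrodynamic type}

\subsection{Limits of Hurwitz metrics}

\begin{theorem}\label{closure}
Let $N\ge2$. For a holomorphic metric (\ref{metric}) on $\D$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] It is a locally uniform limit of Hurwitz metrics, of any genera and degrees, restricted to slices over $\D$.
\item[(b)] It is such a limit with all coverings of degree $N$.
\item[(c)] Near $\l^0$ its rotation coefficients are $\b^F$ for a kernel with $\|F\|\le1$.
\end{enumerate}
Moreover, for every kernel with $\|F\|\le1$ the functions $\b^F$ extend holomorphically to $\D$. They are locally uniform limits of rotation coefficients of slices of degree $N$.
\end{theorem}
{\it Proof.} We begin with the last statement. Let $G$ be the matrix of $F$. Theorem \ref{body} gives, for each $k\geq1$, a slice of degree $N$ whose truncated Grunsky matrix is $(1-1/k)G_{[k]}$. Let $\b^{(k)}$ be its rotation coefficients. By Proposition \ref{kernel} and Lemma \ref{ldress}, each Taylor coefficient of $\b^{(k)}$ at $\l^0$ tends to that of $\b^F$. By Corollary \ref{bound} the sequence is locally bounded on $\D$. Vitali's theorem shows that it converges locally uniformly to an extension of $\b^F$.

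Assume (c). Apply Lemma \ref{goursat} in $H_{g,N}$, on the product of $\D$ with small discs around the frozen points. On the first $L$ axes prescribe the values of the given functions $H_m$, and on the other axes prescribe the value $1$. The solution $H^{(k)}$ defines a Hurwitz metric. On the slice, its first $L$ components solve (\ref{lin}) with coefficients $\b^{(k)}$. By Lemma \ref{goursat} they converge to the $H_m$. This proves (b), and (b) implies (a).

Assume (a). With suitable signs of the local parameters, the functions $H_m$ converge, and hence so do the rotation coefficients. By Proposition \ref{necessary}, a subsequence of the Grunsky matrices converges entrywise to a symmetric matrix $G$ with $\|G\|\le1$. Define $F$ by (\ref{norm}). Proposition \ref{kernel} and Lemma \ref{ldress} show that the limit of the rotation coefficients has the same Taylor series as $\b^F$. $\Box$

\medskip
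We can now state the converse to the theorem of Kokotov and Korotkin. Translating the coordinates separately preserves (\ref{lin}), (\ref{darboux}) and flatness. We may therefore assume that the coordinates of the base point are distinct.

\begin{theorem}\label{converse}
Let $ds^2$ be a holomorphic Darboux--Egoroff metric, or any holomorphic Darboux metric, near $\l^0\in\C^L$. Let $N\ge2$. Then there is a polydisc $\D$ centred at $\l^0$ with the following property.

For all large $k$ and every $g\ge d(d+3)$, where $d=L(k+1)$, there is a solution of (\ref{KKsys}) on $H_{g,N}$ whose metric, restricted to a slice over $\D$, has the same $k$-jet at $\l^0$ as $ds^2$. As $k\to\infty$, these restrictions converge to $ds^2$ locally uniformly on $\D$.
\end{theorem}
{\it Proof.} Take discs $D_m$ of a small radius $\rho$. In the coordinates $u_m$ the rotation coefficients become $\rho\b_{mn}$, so Lemma \ref{inverse} applies and gives $\b=\b^F$ with $\|F\|\le2\pi/7$.

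Apply Theorem \ref{body} with $\varrho=2\pi/7$ to the matrix $G_{[k]}$ itself. For large $k$ we have $Cd\le d(d+3)$. By Proposition \ref{kernel} and Lemma \ref{ldress}, the rotation coefficients of the resulting slice have the same $k$-jet as $\b$. Construct $H^{(k)}$ as in the proof of Theorem \ref{closure}. Convergence follows as it did there, and the $k$-jets of the metrics agree by Lemma \ref{goursat}. $\Box$

\medskip
The genus used here is asymptotic to $L^2k^2$. For Darboux metrics no choice of degrees can lower this order.

\begin{proposition}
The $k$-jets of solutions of (\ref{darboux}) form a space of dimension $\binom L2\binom{k+2}2$. If this number exceeds $3g+4d$, the jets coming from slices of genus $g$, of all degrees together, form a set of measure zero.
\end{proposition}
{\it Proof.} By the proof of Lemma \ref{inverse}, the jets of the $\b_{mn}$ on their coordinate planes are arbitrary and determine the whole jet. This gives the dimension.

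For a slice, the $k$-jet is a polynomial in $G_{[k]}$. By (\ref{grunsky}), this matrix depends holomorphically on three things: the marked curve (at most $3g$ parameters), the $L$ points $P_m$, and the $(4k+3)$-jets of the coordinates $\xi_m$. In total there are at most $3g+4d$ parameters. $\Box$

\medskip
{\bf Constant rotation coefficients.} The metric $e^{2c(\l_1+\l_2)}(d\l_1^2+d\l_2^2)$, with $c\ne0$, is Darboux--Egoroff and has $\b_{12}=c$. Let $D_1,D_2$ be discs of radius $\rho$. By Lemma \ref{inverse} and Theorem \ref{closure}, the metric is a limit of Hurwitz metrics over $\D$ if $|c|\rho\le1/4$. By (\ref{pointwise}) it is not if $|c|\rho>1/2$. So the converse fails globally.

Nor is this metric ever equal to a restricted Hurwitz metric, even locally. Otherwise we could continue the identity $\b_{12}=c$ along a path taking $\l_1$ far from all other branch points. Then $R_1$ in (\ref{pointwise}) could be made arbitrarily large with $R_2$ fixed, forcing $c=0$.

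\subsection{Systems of hydrodynamic type}

A Darboux metric determines the systems
\begin{equation}
\frac{\p\l_m}{\p x}=V_m\frac{\p\l_m}{\p t},\qquad\text{where}\quad \p_nV_m=(V_n-V_m)\,\p_n\log H_m\quad(m\ne n).
\label{hydro}
\end{equation}
If $\Phi_m$ satisfy the same linear equations as $V_m$, the hodograph equations $\Phi_m=t+V_mx$ define a solution wherever their Jacobian in $\l$ is nonzero \cite{Tsarev}. The systems (\ref{hydro}) of Hurwitz metrics are those studied in \cite[Sect.~4.2]{KK}. Every slice is invariant under them.

\begin{corollary}
Every holomorphic system (\ref{hydro}) is locally a limit of restrictions to slices of the systems associated to hyperelliptic Hurwitz spaces. Its speeds can be matched exactly to any finite order. Each of its holomorphic hodograph solutions with nonzero Jacobian is locally a limit of solutions of those systems.
\end{corollary}
{\it Proof.} The equations for $V_m$ say that $V_mH_m$ solves (\ref{lin}), and likewise for $\Phi_m$. On the slices of Theorem \ref{converse} with $N=2$, apply the construction of $H^{(k)}$ to each of the three solutions $H_m$, $V_mH_m$, $\Phi_mH_m$. Their quotients converge and have the correct $k$-jets. The solutions of the hodograph equations converge by the implicit function theorem. $\Box$

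\subsection{Real metrics of finite smoothness}

\begin{theorem}\label{real}
Let $r\ge1$, and let (\ref{metric}) be a Riemannian Darboux metric near $\l^0\in\R^L$, with $H_m$ and $\b_{mn}$ of class $C^r$. On some closed box around $\l^0$ it is a $C^r$-limit of hyperelliptic Hurwitz metrics restricted to slices. These restrictions can be chosen real and positive definite on the box.
\end{theorem}
{\it Proof.} {\it Reduction to polynomial data.} Rescale a box of side $2\rho$ to $[-1,1]^L$. The $C^r$-norm of $\b$ becomes $O(\rho)$. The series (\ref{N}) converges near zero in the Banach algebra $C^r([-1,1]^2)$, as the substitution $s_i=s\sigma_i$, $t_i=t\tau_i$ shows. For small $\rho$ the inverse function theorem gives a real $F$, with $F_{mm}=0$ and $C^r$-norm $O(\rho)$, such that $\b^F_{mn}=\b_{mn}$ on the corresponding coordinate planes.

The weighted estimate in the proof of Lemma \ref{goursat}, applied to the difference of two solutions of (\ref{darboux}), shows that $\b^F=\b$ on the box. The same estimate shows that $H$ is given by (\ref{Hdress}), where $\chi_m$ are its values on the axes. These formulas are continuous in $(F,\chi)$ for the $C^r$-norms. We may therefore assume that $F$ and $\chi$ are real polynomials.

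Take for $D_m$ a thin ellipse around the $m$th side of the box, symmetric about the real axis, and let $\zeta_m'(\l_m^0)>0$. Then $G$ is real, and (\ref{HS}) gives $\|F\|=O(\rho)<1$. By the proof of Theorem \ref{closure}, it now suffices to approximate $Z=G_{[k]}$ by the truncations of slices whose whole Grunsky matrix is real. For such slices the rotation coefficients and the $H^{(k)}_m$, $m\le L$, are real on the box.

{\it Real coverings.} In Lemma \ref{ice} take $N=2$, $g\ge2d$ and $2\epsilon<1-\|Z\|$, and choose the further branch points real. The curve is $y^2=p(\l)$ with $p$ real. By placing some of these points between the domains $D_m'$, we can make $p'(\l_m^0)>0$ for all $m$. The involution $\iota(\l,y)=(\bar\l,\bar y)$ then satisfies $\xi_m\circ\iota=\bar\xi_m$.

The conjugation $\sigma\alpha=\overline{\iota^*\alpha}$ of ${\cal H}$ fixes each $\eta_a$, preserves $\Omega$, and commutes with $J_A$ on $\Omega^\perp$. Choose an orthonormal basis $e_\mu$ of $\Omega$ fixed by $\sigma$, with $e_1,\dots,e_d$ spanning $W$. Then $G^0$ and $\Lambda$ in (\ref{affine}) are real, and so is $Z_1$. Put
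\[
U=\begin{pmatrix}Z_1&\sqrt{1-Z_1^2}\\ \sqrt{1-Z_1^2}&-Z_1\end{pmatrix}\oplus1_{g-2d}.
\]
This matrix is real, symmetric and orthogonal. The corresponding conjugation commutes with $\sigma$, so its Lagrangian subspace $A$ is $\iota$-invariant. By (\ref{affine}), $G_{[k]}(A)=Z$.

The involution $\iota$ reverses the intersection form. Its eigenspaces $H^\pm$ in $H_1(X,\R)$ are thus rational Lagrangian subspaces dual to each other. The invariant Lagrangian subspaces are exactly the sums $A^+\oplus A^-$, where $A^+\subset H^+$ is arbitrary and $A^-$ is its annihilator in $H^-$. Approximating $A^+$ by rational subspaces, we approximate $A$ by rational invariant Lagrangian subspaces $A'$. By uniqueness, $\overline{(\iota\times\iota)^*B_{A'}}=B_{A'}$. Hence $G(A')$ is real, and $G_{[k]}(A')\to Z$. $\Box$

\section{Summary and outlook}

The metrics of the rank 1 systems on Hurwitz spaces, restricted to slices, are locally dense among all Darboux metrics and realize every finite jet. On a prescribed product of domains the only obstruction is the Grunsky inequality $\|F\|\le1$. Hyperelliptic curves already give all limits, provided the basis of cycles is chosen freely.

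Some questions are not settled here. The least genus needed for all $k$-jets of Darboux metrics lies asymptotically between $L(L-1)k^2/12$ and $L^2k^2$, and we have not found the constant. The lower bound does not apply to the smaller class of flat metrics, for which a smaller genus may suffice. Finally, our arguments are confined to rank 1. We do not know whether the nonlinear systems of higher rank in \cite{KK} have a similar universality property.

\end{document}
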